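# Classical Yang–Baxter equation and Lagrangian multiforms in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caudrelier, Stoppato and Vicedo attached a Lagrangian 2-form to the rational and trigonometric $r$-matrices and derived its closure relation from the classical Yang–Baxter equation (CYBE). We construct a Lagrangian $(k+2)$-form for every skew-symmetric $r$-matrix and every $k\ge0$. It describes hierarchies in $k+2$ dimensions whose Lax operators contain vector fields, and it reduces to their 2-form when $k=0$. For $k\geq 1$, its multiform Euler–Lagrange equations are exactly the dressing equations of the hierarchy. We also prove a converse: the closure relation holds if and only if $r$ solves the CYBE and the coefficients of the vector fields are functions on the curve of $r$. For $k=2$ we obtain a Lagrangian 4-form for the self-dual Yang–Mills hierarchy, and an elliptic analogue.

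## 1 Introduction

### 1.1 Context and background

#### 1.1.1 Lagrangian multiforms

A Lagrangian multiform [2] describes a hierarchy of field theories in $p$ dimensions by one $p$-form $\mathscr L$ on the space of all times. Its action must be critical on every $p$-dimensional submanifold. This is expressed by the *multiform Euler–Lagrange (EL) equations* $\delta d\mathscr L=0$, which include the ordinary EL equations of each coefficient [3, 4]. One also requires the *closure relation* $d\mathscr L=0$ on shell. Both hold on solutions if $d\mathscr L$ has a *double zero*, meaning that it is at least quadratic in the equations of motion and their derivatives.

#### 1.1.2 The role of the $r$-matrix

Caudrelier, Stoppato and Vicedo [1] constructed a generating 2-form from a rational or trigonometric $r$-matrix. They showed that it produces the Lax equations of a large class of ultralocal hierarchies, and that it is closed on shell because of the CYBE
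$$
[r_{12}(\lambda,\mu),r_{13}(\lambda,\nu)]+[r_{12}(\lambda,\mu),r_{23}(\mu,\nu)]-[r_{13}(\lambda,\nu),r_{32}(\nu,\mu)]=0. \tag{1.1}
$$
Later work produced 1-forms for Lie dialgebras [5] and Hitchin systems [6]. Recently Nijhoff, Zhang and Zhang [7] found 2-forms with a double zero for the Landau–Lifshitz and Krichever–Novikov hierarchies, where the elliptic $\mathfrak{sl}_2$ $r$-matrix appears.

All of these forms have degree one or two. In higher degree there are individual examples, notably the 3-forms of the KP hierarchy [4] and the Darboux system [8]. The multiforms related to heavenly equations in [9] describe their hydrodynamic reductions.

#### 1.1.3 Motivating example: self-dual Yang–Mills

The self-dual Yang–Mills (SDYM) equations are the compatibility conditions of the operators
$$
\partial_{z^A}-\lambda\,\partial_{y^A}-V_A,\qquad A=1,2 .
$$
They belong to a hierarchy [10], and many of the systems in [1] are among their reductions. They also have two well-known Lagrangians, due to Leznov and Parkes [11] and to Donaldson, Nair and Schiff [12]. We know of no earlier multiform for this hierarchy.

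### 1.2 Motivation, main results and plan

**Motivation.** The SDYM Lax operators contain vector fields depending on $\lambda$, which the construction of [1] does not allow. We encode such vector fields in a closed $k$-form $\Sigma(\lambda)$ and insert it under the residue. A Wess–Zumino term, invisible when $k=0$, then becomes necessary.

Wedging a Chern–Simons form with a closed form comes from Kähler–Chern–Simons theory [12] and from four- and six-dimensional Chern–Simons theory [13], where it yields the action of one model at a time. Chern–Simons forms were related to multiforms in [6, 14].

**Main results.** The multiform is defined in (3.6).

1. We compute $d\mathscr L$ off shell for every skew-symmetric $r$ and every $k$. It is a double zero plus one explicit obstruction (Theorem 3.3).
2. Every zero curvature equation of the hierarchy is the EL equation of a coefficient of $\mathscr L$ (Proposition 3.5). For $k\ge1$, the multiform EL equations are equivalent to the dressing equations (Theorem 3.7).
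3. Closure is *equivalent* to the CYBE together with a multiplier condition on $\Sigma$ (Theorem 3.8). For $k=0$ this gives a converse to the closure theorem of [1].

The elliptic $r$-matrix of any rank, proposed as a problem in [1], is included for all $k$.

**Plan of the paper.** Section 2 contains the algebraic setup and Section 3 the general results. Sections 4 and 5 treat examples, and Section 6 concludes.

## 2 Loop algebras and $r$-matrices

### 2.1 General setup

Let $\mathfrak g$ be the Lie algebra of a complex matrix group, with non-degenerate trace form. Fix a finite set $S$ with local coordinates $\lambda_a$, and put
$$
K=\bigoplus_{a\in S}\mathbb C(\!(\lambda_a)\!),\qquad \mathcal O=\bigoplus_{a\in S}\mathbb C[\![\lambda_a]\!],\qquad \mathfrak m=\bigoplus_{a\in S}\lambda_a\mathbb C[\![\lambda_a]\!],\qquad \mathfrak d=\mathfrak g\otimes K .
$$
Given non-zero formal differentials $\omega_a$, define
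$$
\oint f=\sum_{a\in S}\operatorname{res}_a f\,\omega_a,\qquad \langle Y,Z\rangle=\oint\operatorname{Tr}(YZ).
$$
We fix an isotropic Lie subalgebra $\mathfrak d_+$ with $\mathfrak g\otimes\mathfrak m\subset\mathfrak d_+\subset\mathfrak g\otimes\mathcal O$, and write $G_+$ for its group of Taylor series.

### 2.2 The CYBE and multipliers

A *skew-symmetric $r$-matrix* is specified by an isotropic subspace $\mathfrak d_-$ with $\mathfrak d=\mathfrak d_+\dotplus\mathfrak d_-$. We do not assume that $\mathfrak d_-$ is a subalgebra. Non-degeneracy gives $\mathfrak d_\pm^\perp=\mathfrak d_\pm$.

Let $\pi_\pm$ be the projections, and write $Y_\pm=\pi_\pm Y$ and $R=\pi_+-\pi_-$. As in [1], the expansions of $r_{12}(\lambda,\mu)$ for $|\lambda|\ll|\mu|$ and $|\mu|\ll|\lambda|$ are the kernels of $\pi_+$ and $-\pi_-$ respectively. For a general $\mathfrak d_-$, this defines the two formal series. The following fact is standard.

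**Lemma 2.1.** *The CYBE holds if and only if $\mathfrak d_-$ is a subalgebra. Equivalently, the alternating form*
$$
T(Y_1,Y_2,Y_3)=\langle\pi_-Y_1,[\pi_-Y_2,\pi_-Y_3]\rangle
$$
*vanishes.*

*Proof.* Expand (1.1) for $|\nu|\ll|\mu|\ll|\lambda|$, and pair spaces 2 and 3 with $Y(\mu)$ and $Z(\nu)$. The three terms give
$$
[Y_-,Z_-]+\pi_-[Z_-,Y]+\pi_-[Y_+,Z]=\pi_+[Y_-,Z_-].
$$
The statement about $T$ follows from $\mathfrak d_-^\perp=\mathfrak d_-$. ∎

The *multipliers* of $r$ form the algebra
$$
\mathcal M=\{f\in K: f\mathfrak d_-\subset\mathfrak d_-\}.
$$
These are the functions on the curve of $r$, as the main examples show.

- **Rational and trigonometric cases** [1, §2]. Here $\omega=d\lambda$ with $\infty\in S$, or $\omega=d\lambda/\lambda$ with $0,\infty\in S$. The space $\mathfrak d_-$ consists of the $\mathfrak g$-valued rational functions with poles in $S$, and $\mathcal M$ consists of the scalar ones.
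- **Elliptic case** [15]. Here $S$ lies on an elliptic curve, $\omega=d\lambda$ and $\mathfrak d_+=\mathfrak{sl}_N\otimes\mathcal O$. The space $\mathfrak d_-$ consists of the meromorphic functions with poles over $S$ that are conjugated by the clock and shift matrices under the two periods. Every elliptic function with poles in $S$ is a multiplier.

Multipliers are always plentiful. For one point, the next lemma follows from a theorem of Ostapenko; see [16, Theorem 2.22].

**Lemma 2.2.** *If $\mathfrak g$ is simple and $r$ solves the CYBE, then $\mathcal M$ has elements with poles of arbitrarily high order at each $a\in S$.*

*Proof.* Every matrix algebra has a multilinear polynomial whose values are scalar and not all zero [17]. By Burnside's theorem, products of elements of $\operatorname{ad}\mathfrak g$ span $\operatorname{End}\mathfrak g$. Hence there is a multilinear $P$ such that $P(\operatorname{ad}x_1,\dots,\operatorname{ad}x_s)$ is always scalar, and is non-zero for some $x_1,\dots,x_s\in\mathfrak g$.

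Replace each $x_j$ by $\pi_-(\lambda_a^{-n}x_j)$, where $n\ge1$. The result is an element of $K$ that preserves $\mathfrak d_-$ and has a pole of order $ns$ at $a$. ∎

## 3 Lagrangian multiform and CYBE

### 3.1 Dynamical equations

Multi-time has coordinates $y^A$, with $A=1,\dots,k$, and countably many $t^i$. We write $\partial_A$ and $\partial_i$ for the derivatives and sum over repeated indices. Identities between forms are understood coefficient by coefficient.

The data of a hierarchy are commuting constants $X_i\in\mathfrak d$ and vector fields
$$
D_i=\partial_i-w_i^A\partial_A,\qquad [D_i,D_j]=0,\qquad \partial_Aw_i^A=0, \tag{3.1}
$$
with $K$-valued coefficients $w_i^A$. Constant $w_i^A$ always satisfy these conditions. Put
$$
\theta^A=dy^A+w_i^A\,dt^i,\qquad \Sigma=\theta^1\wedge\dots\wedge\theta^k ,
$$
with $\Sigma=1$ for $k=0$. Since $df=D_if\,dt^i+\partial_Af\,\theta^A$, the conditions in (3.1) say exactly that $d\Sigma=0$.

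**Definition 3.1.** The data are *admissible* if $r$ solves the CYBE and every $w_i^A$ takes values in $\mathcal M$. They are *complete* in the following cases.

- If $k\geq1$: at each point of multi-time and each $a\in S$, the pole orders of the $w_i^A$ are unbounded.
- If $k=0$: $X_i=-f_iF$ for a fixed $F\in\mathfrak d$, where the $f_i\in K$ span $K/\mathfrak m^p$ for every $p$.

By Lemma 2.2, every skew-symmetric solution of the CYBE for simple $\mathfrak g$ has complete admissible data for every $k$.

The field is a $G_+$-valued function $\phi$. Define
$$
q_i=\phi X_i\phi^{-1},\qquad J_i=D_i\phi\,\phi^{-1}+q_i,\qquad V_i=\pi_-J_i,\qquad E_i=\pi_+J_i .
$$
Since $\partial_i\phi\,\phi^{-1}\in\mathfrak d_+$, the Lax matrix
$$
V_i=\pi_-\big(q_i-w_i^A\partial_A\phi\,\phi^{-1}\big) \tag{3.2}
$$
contains no $t$-derivatives. The hierarchy consists of the *dressing equations* $E_i=0$, that is,
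$$
\partial_i\phi=-\pi_+\big(q_i-w_i^A\partial_A\phi\,\phi^{-1}\big)\phi . \tag{3.3}
$$
Set $\mathcal F_{ij}=D_iV_j-D_jV_i-[V_i,V_j]$. For every $\phi$ we have $D_iJ_j-D_jJ_i=[J_i,J_j]$, and therefore
$$
\mathcal F_{ij}=-D_iE_j+D_jE_i+[V_i,E_j]+[E_i,V_j]+[E_i,E_j]. \tag{3.4}
$$
Thus (3.3) implies the zero curvature equation $[D_i-V_i,D_j-V_j]=0$, a system in the $k+2$ variables $t^i,t^j,y^A$.

**Proposition 3.2.** *For admissible data, $\mathcal F_{ij}\in\mathfrak d_-$ and the flows (3.3) commute.*

*Proof.* The first claim follows from Lemma 2.1 and the definition of $\mathcal M$.

For the second, regard the $\partial_i$ as the evolutionary derivations defined by (3.3). Then $D_i\phi=V_i\phi-\phi X_i$. Using (3.1),
$$
([\partial_i,\partial_j]\phi)\phi^{-1}=([D_i,D_j]\phi)\phi^{-1}=\mathcal F_{ij}.
$$
The left side lies in $\mathfrak d_+$ and the right side in $\mathfrak d_-$, so both vanish. ∎

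### 3.2 The Lagrangian multiform

Write $\gamma=d\phi\,\phi^{-1}$, $q=q_i\,dt^i$, and similarly for $J$, $V$ and $E$. Products of matrix-valued forms are wedge products.

In a chart $\phi=e^\chi\phi_*$, with $\chi\in\mathfrak d_+$ and $\phi_*$ constant, define the Wess–Zumino form
$$
\mathcal W=\int_0^1\operatorname{Tr}(\chi\,\gamma_s^2)\,ds,\qquad \gamma_s=d(e^{s\chi})e^{-s\chi}. \tag{3.5}
$$
Since $\partial_s\gamma_s=d\chi+[\chi,\gamma_s]$ and $d(\gamma_s^2)=0$, we have $d\mathcal W=\frac13\operatorname{Tr}\gamma^3$.

The Lagrangian multiform is the $(k+2)$-form
$$
\boxed{\;\mathscr L=\frac12\oint\Big(\operatorname{Tr}(\gamma\, q)+\operatorname{Tr}(E\,V)-\mathcal W\Big)\wedge\Sigma\;} \tag{3.6}
$$
The $r$-matrix enters through $\operatorname{Tr}(EV)=\frac12\operatorname{Tr}(RJ\wedge J)$. Each coefficient of $\mathscr L$ involves finitely many Taylor coefficients of $\phi$ and their first derivatives. A change of chart alters $\mathscr L$ by a closed form.

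#### 3.2.1 An off-shell identity

Let $\mathcal F=dV-V^2$ and
$$
\Theta=\oint\operatorname{Tr}\big(V\,dV-\tfrac23V^3\big)\wedge\Sigma .
$$

**Theorem 3.3.** *For all data, admissible or not, and every $\phi$,*
$$
d\mathscr L=-\frac12\oint\operatorname{Tr}\big(E\mathcal F+\tfrac13E^3\big)\wedge\Sigma-\frac12\Theta. \tag{3.7}
$$
*For admissible data, $\Theta=0$ and $d\mathscr L$ has the double zero form*
$$
d\mathscr L=\frac12\oint\operatorname{Tr}\big(E\,dE-2VE^2-\tfrac43E^3\big)\wedge\Sigma . \tag{3.8}
$$

*Proof.* Write $\alpha\equiv\beta$ if $(\alpha-\beta)\wedge\Sigma=0$. This relation is compatible with products, and with $d$ because $d\Sigma=0$. As $\theta^A\equiv0$, we have $J\equiv\gamma+q$.

The identities $d\gamma=\gamma^2$, $dq=\gamma q+q\gamma$ and $q^2=0$ give $dJ\equiv J^2$ and $d\operatorname{Tr}(\gamma q)=-\operatorname{Tr}(\gamma^2q)$. Hence
$$
d\big(\operatorname{Tr}(\gamma q)-\mathcal W\big)=-\tfrac13\operatorname{Tr}(\gamma+q)^3\equiv-\operatorname{Tr}\big(\tfrac13V^3+V^2E+VE^2+\tfrac13E^3\big).
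$$
Substituting $J=V+E$ in $dJ\equiv J^2$ gives
$$
dE\equiv VE+EV+E^2-\mathcal F. \tag{3.9}
$$
Consequently
$$
d\operatorname{Tr}(EV)=\operatorname{Tr}(dE\,V-E\,dV)\equiv\operatorname{Tr}\big(V^2E+VE^2-V\mathcal F-E\mathcal F\big).
$$
Add the two results and use $\operatorname{Tr}(V\mathcal F+\frac13V^3)=\operatorname{Tr}(V\,dV-\frac23V^3)$. This proves (3.7).

For admissible data, the coefficients of $V$, $dV$ and $V^2$ lie in $\mathfrak d_-$, and those of $\Sigma$ lie in $\mathcal M$. Isotropy of $\mathfrak d_-$ then gives $\Theta=0$. Eliminating $\mathcal F$ by (3.9) gives (3.8). ∎

#### 3.2.2 Extracting Lagrangians

Call the coefficient of $dt^{i_1}\wedge\dots\wedge dt^{i_p}\wedge dy^1\wedge\dots\wedge dy^k$ in a form *principal*, and label it by $i_1\dots i_p$. For $\alpha\wedge\Sigma$, this coefficient is $\alpha(D_{i_1},\dots,D_{i_p})$. Thus
$$
2\mathscr L_{ij}=\langle\phi^{-1}D_i\phi,X_j\rangle-\langle\phi^{-1}D_j\phi,X_i\rangle+\langle RJ_i,J_j\rangle-\oint\mathcal W(D_i,D_j). \tag{3.10}
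$$
Isotropy of $\mathfrak d_+$ gives $\langle E_l,[E_m,E_n]\rangle=0$. For admissible data, (3.7) therefore yields
$$
-2(d\mathscr L)_{lmn}=\langle E_l,\mathcal F_{mn}\rangle+\langle E_m,\mathcal F_{nl}\rangle+\langle E_n,\mathcal F_{lm}\rangle. \tag{3.11}
$$

**Remark 3.4 (the case $k=0$).** Here $\oint\mathcal W=0$ by isotropy, and (3.10) becomes
$$
\mathscr L_{ij}=\langle\phi^{-1}\partial_i\phi,X_j\rangle-\langle\phi^{-1}\partial_j\phi,X_i\rangle-\tfrac12\langle q_i,Rq_j\rangle .
$$
Write the generating derivative of [1] as $\sum_i g_i(\lambda)\partial_i$, where the $g_i$ are monomials. Define $f_i$ by $\oint f_ig_j=\delta_{ij}$, let $F$ be the collection of principal parts used there, and take $X_i=-f_iF$. Then $\sum_{i,j}\mathscr L_{ij}\,g_i(\lambda)g_j(\mu)$ is exactly the generating Lagrangian multiform of [1].

We write $\doteq$ for equality modulo total derivatives.

**Proposition 3.5.** *For admissible data, the EL equations of $\mathscr L_{ij}$ are equivalent to $\mathcal F_{ij}=0$.*

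*Proof.* Treat the variation parameter $\epsilon$ as an extra time, with $w_\epsilon=0$ and $X_\epsilon=0$. Then $V_\epsilon=0$ and $E_\epsilon=\eta$, where $\eta=\partial_\epsilon\phi\,\phi^{-1}\in\mathfrak d_+$. Since $(d\mathscr L)_{\epsilon ij}\doteq\partial_\epsilon\mathscr L_{ij}$, equation (3.11) gives
$$
-2\partial_\epsilon\mathscr L_{ij}\doteq\langle\eta,\mathcal F_{ij}\rangle-\langle E_i,\partial_\epsilon V_j\rangle+\langle E_j,\partial_\epsilon V_i\rangle .
$$
By isotropy we may replace $\partial_\epsilon V_j$ by $\partial_\epsilon J_j=D_j\eta+[\eta,J_j]$, and likewise for $i$. Integrate by parts, using $\partial_Aw_j^A=0$. The last two terms become
$$
\big\langle\eta,\;D_jE_i-D_iE_j+[J_i,E_j]-[J_j,E_i]\big\rangle=\big\langle\eta,\;\mathcal F_{ij}+[E_i,E_j]\big\rangle=\langle\eta,\mathcal F_{ij}\rangle ,
$$
by (3.4) and isotropy.

So $\partial_\epsilon\mathscr L_{ij}\doteq-\langle\eta,\mathcal F_{ij}\rangle$. As $\mathcal F_{ij}\in\mathfrak d_-$, this vanishes for all $\eta\in\mathfrak d_+$ exactly when $\mathcal F_{ij}=0$. ∎

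The multiform of [1] has no *alien derivatives*: each coefficient contains only derivatives along its own coordinate plane. This is true of all principal coefficients (3.10), but the others may contain alien $y$-derivatives. These can be removed.

**Proposition 3.6.** *For admissible data with constant $w_i^A$, there is a form $\widetilde{\mathscr L}$ without alien derivatives that has the same principal coefficients as $\mathscr L$, and whose exterior derivative has a double zero on $E=0$.*

*Proof.* Let $\Pi$ be a non-principal coordinate $(k+2)$-plane, and restrict all forms to $\Pi$. Consider the linear map
$$
\sigma:\Pi^*\otimes\mathfrak d_-\to\Lambda^{k+1}\Pi^*\otimes\mathfrak d_-,\qquad U\mapsto U\wedge\Sigma ,
$$
and choose a linear $\varrho$ with $\sigma\varrho\sigma=\sigma$. Put $V^\Pi=\varrho\,\pi_-\big((\gamma+q)\wedge\Sigma\big)$, which contains only derivatives along $\Pi$.

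In (3.6), replace $\operatorname{Tr}(EV)\equiv\operatorname{Tr}\big((\gamma+q)V\big)$ by $\operatorname{Tr}\big((\gamma+q)V^\Pi\big)$. Since $\gamma+q\equiv V+E$, we have $V^\Pi-V\equiv\varrho\,\pi_-(E\wedge\Sigma)$. By isotropy of $\mathfrak d_-$, the coefficient changes by
$$
\frac12\oint\operatorname{Tr}\big(E\wedge\varrho\,\pi_-(E\wedge\Sigma)\big)\wedge\Sigma .
$$
This is quadratic in $E$, so its derivatives have a double zero. ∎

#### 3.2.3 Multiform Euler–Lagrange equations

The equations $\delta d\mathscr L=0$ require every partial derivative of $d\mathscr L$ with respect to the jet variables of $\phi$ to vanish.

**Theorem 3.7.** *Let the data be admissible and complete.*

1. *For $k\ge1$, the multiform EL equations are equivalent to the dressing equations (3.3).*
2. *For $k=0$, they are equivalent to the Lax equations $\partial_iQ=[V_i,Q]$, where $Q=\phi F\phi^{-1}$.*

*In both cases $d\mathscr L=0$ on their solutions.*

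*Proof.* (1) If $E=0$, then (3.8) gives $d\mathscr L=0$ and $\delta d\mathscr L=0$.

Conversely, take distinct $l,m,n$. Vary the jet variable $\partial_m\partial_A\phi$ alone, by $\eta\phi$ with $\eta\in\mathfrak d_+$. In (3.11) this variable occurs only in $\partial_mV_n$ and $\partial_mV_l$. By (3.2),
$$
\delta\mathcal F_{mn}=-\pi_-(w_n^A\eta),\qquad \delta\mathcal F_{lm}=\pi_-(w_l^A\eta).
$$
Hence $\langle w_n^AE_l-w_l^AE_n,\eta\rangle=0$ for all $\eta\in\mathfrak d_+$, which means
$$
w_n^AE_l-w_l^AE_n\in\mathfrak d_+ .
$$
Fix $l$ and $a\in S$. Since each $E_n$ is a Taylor series, the pole order of $w_l^AE_n$ at $a$ is bounded independently of $n$ and $A$. The same then holds for $w_n^AE_l$. Completeness forces the component of $E_l$ at $a$ to vanish.

(2) We have $q_i=-f_iQ$ and $\partial_iQ-[V_i,Q]=[E_i,Q]$. By isotropy, (3.8) becomes
$$
(d\mathscr L)_{lmn}=-\langle q_l,[E_m,E_n]\rangle+\text{cyclic}.
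$$
Varying $\partial_m\phi$ gives $f_n[E_l,Q]-f_l[E_n,Q]\in\mathfrak d_+$. The same pole argument yields $[E_l,Q]=0$.

Conversely, suppose that every $E_i$ commutes with $Q$. Then so does $[E_m,E_n]$. Since $\delta q_l=[\delta\phi\,\phi^{-1},q_l]$, invariance of the pairing shows that $\langle q_l,[E_m,E_n]\rangle$ and all its variations vanish. ∎

Part (2) recovers the theorems of [1] and extends them to every skew-symmetric solution of the CYBE.

#### 3.2.4 Closure relation

We now drop admissibility. By (3.7), $d\mathscr L$ contains no derivative of $\phi$ with two $t$-indices. We can therefore evaluate it *on shell* by substituting (3.3) and its $y$-derivatives, whether or not the flows commute.

**Theorem 3.8.** *Let the data be complete. If $k=0$, assume also that $\mathfrak g$ is simple and that $F$ has a non-zero component at every $a\in S$. The following are equivalent:*

- *(a) $d\mathscr L=0$ on shell;*
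- *(b) $\Theta=0$ identically;*
- *(c) $r$ solves the CYBE and every $w_i^A$ takes values in $\mathcal M$.*

*Proof.* Theorem 3.3 gives (c)⇒(b)⇒(a). Assume (a), so that $\Theta=0$ on shell.

Isotropy gives $\langle V_l,\partial_mV_n\rangle=0$. Therefore
$$
\Theta_{lmn}=-\sum_{\mathrm{perm}}\pm\langle V_l,w_m^A\partial_AV_n\rangle-2\langle V_l,[V_m,V_n]\rangle , \tag{3.12}
$$
where the sum runs over the permutations of $l,m,n$ with their signs. This expression contains no $t$-derivatives of $\phi$, so it vanishes for every $\phi$.

*The case $k\ge1$.* Fix a point $(y_0,t_0)$ of multi-time. Choose $c\in\mathbb C^k$ outside a countable union of hyperplanes, so that the functions $v_i=c_Aw_i^A$ have unbounded pole orders at each $a\in S$. We will use the following observation.

> (∗) Given $Y\in\mathfrak d$ supported at one point of $S$, and finitely many indices $i$, there are a further index $n$ and an element $B\in\mathfrak d_+$ such that $v_nB=Y$ and $v_iB\in\mathfrak d_+$ for the given indices.

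Indeed, take $B=v_n^{-1}Y$ at that point and zero elsewhere, with the pole of $v_n$ of sufficiently high order.

Evaluate (3.12) at $(y_0,t_0)$ on the field
$$
\phi=\exp\big(\zeta B+\tfrac12\zeta^2C\big),\qquad \zeta=c_A(y^A-y_0^A),\qquad B,C\in\mathfrak d_+ .
$$
There $V_n=\pi_-(X_n-v_nB)$. Also $w_m^A\partial_AV_n$ equals $-v_m\pi_-(v_nC)$ plus terms linear in $B$ and independent of $C$. The parts of (3.12) that are cubic in $B$ and bilinear in $(B,C)$ must vanish separately:
$$
T(v_lB,v_mB,v_nB)=0,\qquad \sum_{\mathrm{perm}}\pm\,\beta_m(v_lB,v_nC)=0 , \tag{3.13}
$$
where $\beta_m(Y,Z)=\langle\pi_-Y,v_m\pi_-Z\rangle$. Both $T$ and $\beta_m$ vanish when any argument lies in $\mathfrak d_+$.

Polarising the first identity gives
$$
\sum_{\sigma\in S_3}T(v_lB_{\sigma1},v_mB_{\sigma2},v_nB_{\sigma3})=0 .
$$
Let each of $Y_1,Y_2,Y_3$ be supported at one point. Apply (∗) three times to obtain
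$$
v_lB_1=Y_1,\qquad v_mB_2=Y_2,\qquad v_nB_3=Y_3,\qquad v_lB_2,\ v_lB_3,\ v_mB_3\in\mathfrak d_+ .
$$
Only the identity permutation survives, so $T(Y_1,Y_2,Y_3)=0$. By Lemma 2.1, the CYBE holds.

In the second identity of (3.13), fix $m\neq n$. Use (∗) to arrange $v_lB=Y$ and $v_mB,v_nB\in\mathfrak d_+$. This leaves
$$
\beta_m(Y,v_nC)=\beta_n(Y,v_mC)
$$
for all $m\ne n$, all $Y\in\mathfrak d$ and all $C\in\mathfrak d_+$. Now fix $m$, and use (∗) to arrange $v_nC=Z$ and $v_mC\in\mathfrak d_+$. We obtain $\beta_m(Y,Z)=0$.

Thus $v_m\mathfrak d_-\subset\mathfrak d_-^\perp=\mathfrak d_-$, that is, $v_m\in\mathcal M$. The allowed vectors $c$ span $\mathbb C^k$, so every $w_m^A$ lies in $\mathcal M$.

*The case $k=0$.* By completeness, (3.12) gives $T(fQ,gQ,hQ)=0$ for all $f,g,h\in K$ and all $\phi$.

For $p\geq1$, let $G_p\subset G_+$ consist of the elements equal to $1$ modulo $\mathfrak m^p$. Consider the span of the elements $f\psi Q\psi^{-1}$, with $f\in K$ and $\psi\in G_p$. It is a $K$-submodule stable under $\operatorname{Ad}G_p$, hence under $\operatorname{ad}(\mathfrak g\otimes\mathfrak m^p)$. It is therefore an ideal of $\mathfrak d$. It meets each simple summand $\mathfrak g\otimes\mathbb C(\!(\lambda_a)\!)$ non-trivially, so it equals $\mathfrak d$.

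Fix $g$ and $h$. For large $p$, replacing $\phi$ by $\psi\phi$ changes $gQ$ and $hQ$ only by elements of $\mathfrak d_+$. Hence $T(f\psi Q\psi^{-1},gQ,hQ)=0$, and so $T(Y,gQ,hQ)=0$ for every $Y\in\mathfrak d$. Repeating this argument in the second and third slots gives $T=0$. ∎

## 4 Self-dual Yang–Mills hierarchy

Take the rational $r$-matrix with
$$
S=\{\infty\},\qquad k=2,\qquad X_i=0,\qquad D_{An}=\partial_{t_n^A}-\lambda^n\partial_A\quad(n\ge1).
$$
Then $\mathfrak d_+=\lambda^{-1}\mathfrak g[\![\lambda^{-1}]\!]$ and $\mathfrak d_-=\mathfrak g[\lambda]$, and
$$
\Sigma=d\Big(y^1+\sum_n\lambda^nt_n^1\Big)\wedge d\Big(y^2+\sum_n\lambda^nt_n^2\Big).
$$
These data are admissible and complete, and (3.3) is the SDYM hierarchy [10]. By Theorems 3.3 and 3.7, the 4-form (3.6) is a Lagrangian multiform for it, with a double zero.

### 4.1 The Leznov–Parkes Lagrangian

Put $z^A=t_1^A$ and $\phi=\exp(u\lambda^{-1}+\tilde u\lambda^{-2}+\dots)$. For the times $z^1,z^2$ we find
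$$
V_A=-u_{y^A},\qquad E_A=\big(u_{z^A}-\tilde u_{y^A}-\tfrac12[u,u_{y^A}]\big)\lambda^{-1}+O(\lambda^{-2}),
$$
$$
\oint\mathcal W(D_1,D_2)=-\tfrac13\operatorname{Tr}\big(u[u_{y^1},u_{y^2}]\big).
$$
The terms of (3.10) containing $\tilde u$ form a divergence, and
$$
\mathscr L_{12}\doteq\operatorname{Tr}\Big(\tfrac12u_{z^1}u_{y^2}-\tfrac12u_{z^2}u_{y^1}-\tfrac13u[u_{y^1},u_{y^2}]\Big). \tag{4.1}
$$
This is the Lagrangian of [11]. Its EL equation is $u_{z^1y^2}-u_{z^2y^1}+[u_{y^1},u_{y^2}]=0$, in agreement with Proposition 3.5.

**Remark 4.1 (non-triviality).** The multiform is not the sum of an exact form and a form that itself has a double zero, with translation-invariant coefficients. To see this, let $x$ denote all the coordinates and take
$$
\log\phi=\big(\epsilon_+e^{p\cdot x}+\epsilon_-e^{-p\cdot x}\big)\,Y\sum_{m\ge1}\kappa^{m-1}\lambda^{-m},\qquad \operatorname{Tr}Y^2\ne0 .
$$
To first order, $E_{An}$ is proportional to $p_{t^A_n}-\kappa^np_{y^A}$. Consider the coefficient of $\epsilon_+\epsilon_-$. A divergence contributes nothing, and a double zero vanishes to second order on the locus $p_{t_n^A}=\kappa^np_{y^A}$. But (4.1) contributes $(p_{z^2}p_{y^1}-p_{z^1}p_{y^2})\operatorname{Tr}Y^2$, which vanishes there only to first order.

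### 4.2 The Donaldson–Nair–Schiff Lagrangian

Now take $S=\{0\}$, $\omega=d\lambda$, $\mathfrak d_+=\mathfrak g[\![\lambda]\!]$ and $\mathfrak d_-=\lambda^{-1}\mathfrak g[\lambda^{-1}]$. Replace $\lambda^n$ by $\lambda^{-n}$ in $D_{An}$. Writing $\phi=e^{\lambda\xi+\dots}g$, we have
$$
\partial_A\phi\,\phi^{-1}=a_A+\lambda b_A+O(\lambda^2),\qquad a_A=g_{y^A}g^{-1},\qquad b_A=\xi_{y^A}+[\xi,a_A]. \tag{4.2}
$$
Then $V_A=-\lambda^{-1}a_A$ and $E_A|_{\lambda=0}=g_{z^A}g^{-1}-b_A$.

Modulo divergences, $\xi$ contributes $\operatorname{Tr}(\xi[a_1,a_2])$ to both $\langle RJ_1,J_2\rangle$ and $\oint\mathcal W(D_1,D_2)$, so it cancels in (3.10). With $\mathcal W_g$ the Wess–Zumino form of $g$,
$$
2\mathscr L_{12}\doteq\operatorname{Tr}\big(g_{z^2}g^{-1}a_1-g_{z^1}g^{-1}a_2\big)+\mathcal W_g(\partial_{z^1},\partial_{y^2})+\mathcal W_g(\partial_{y^1},\partial_{z^2}).
$$
This is the four-dimensional Wess–Zumino–Witten Lagrangian [12]. Its EL equation is Yang's equation $\partial_{z^1}a_2=\partial_{z^2}a_1$.

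## 5 An elliptic hierarchy in four dimensions

Take $\mathfrak g=\mathfrak{sl}_2$, $S=\{0\}$ and the elliptic $r$-matrix. Let $\wp$ be the Weierstrass function, with branch values $e_1+e_2+e_3=0$, and put
$$
\varphi_\alpha=\sqrt{\wp-e_\alpha}=\lambda^{-1}-\tfrac12e_\alpha\lambda+O(\lambda^3).
$$
With $\sigma_\alpha$ the Pauli matrices,
$$
\pi_-(\lambda^{-1}\sigma_\alpha)=\varphi_\alpha\sigma_\alpha,\qquad \pi_-(\lambda^{-2}\sigma_\alpha)=-\varphi'_\alpha\sigma_\alpha .
$$
Let $k=2$ and $X_i=0$. Introduce one time for each vector field $f\partial_A$, where $f$ runs over a basis of $\mathbb C[\wp,\wp']$ modulo constants. These data are admissible and complete.

The lowest flows have $D_A=\partial_{z^A}-\wp\,\partial_A$. Define the linear map $\mathsf e$ by $\mathsf e\,\sigma_\alpha=e_\alpha\sigma_\alpha$. In the notation of (4.2),
$$
-V_A=\lambda^{-2}a_A+\lambda^{-1}b_A+\tfrac12\mathsf e(a_A-\lambda b_A)+O(\lambda^2).
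$$
Since $\mathcal F_{12}\in\mathfrak d_-$, it vanishes exactly when its principal part does. The terms in $\lambda^{-4}$ and $\lambda^{-3}$ vanish by the Maurer–Cartan identities. Using $\mathsf e[Y,Z]=-[\mathsf eY,Z]-[Y,\mathsf eZ]$, the terms in $\lambda^{-2}$ and $\lambda^{-1}$ give
$$
\begin{aligned}
\partial_{z^1}a_2-\partial_{z^2}a_1+[b_1,b_2]&=\mathsf e[a_1,a_2],\\
\partial_{z^1}b_2-\partial_{z^2}b_1&=[a_1,\mathsf eb_2]+[\mathsf eb_1,a_2].
\end{aligned}
$$
This is an anisotropic system for $(g,\xi)$ in four dimensions. It has Lagrangian (3.10), and it belongs to a commuting hierarchy with Lagrangian 4-form (3.6). Other deformations of SDYM on elliptic curves, obtained from covers of twistor space, are studied in [18].

## 6 Discussion and conclusion

The link between the CYBE and Lagrangian multiforms found in [1] holds in every dimension $k+2\geq2$, and for complete data it is an equivalence. In dimension greater than two, closure imposes one further condition: the vector fields in the Lax operators must have coefficients on the curve of the $r$-matrix.

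Three questions remain open here.

- The converse statements use infinitely many times, and a finite truncation may give weaker conditions.
- For the form $\widetilde{\mathscr L}$ of Proposition 3.6, the multiform EL equations follow from the dressing equations and imply all the zero curvature equations. We have not shown that they imply the dressing equations.
- The form $\Sigma$ may depend on the coordinates, so hyperkähler backgrounds [19] are allowed, but it is not dynamical. Varying it would be a natural approach to a multiform for self-dual gravity.
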